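\documentclass[12pt,a4paper]{article}

\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\G}{{\mathbb G}}
\newcommand{\vnten}{\overline\otimes}

\begin{document}

\title{A short proof of Daws's theorem\\ on completely positive multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Daws proved that every completely positive left multiplier of $L^1(\hat\G)$ is
induced by a unitary corepresentation of the quantum group $\G$, so that these
multipliers correspond to the positive functionals on $C_0^u(\hat\G)$.  We give a
short proof, for every quantum group arising from a modular multiplicative
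unitary.  The translates of the operator in the minimal Stinespring dilation of
the multiplier span a Hilbert space of operators.  This space splits the
dilation as a tensor product, and the corepresentation is then a product of two
unitaries which are already at hand.

\noindent\emph{MSC classification (2020):} 46L67, 43A22, 46L07.
\end{abstract}

\section{Introduction}

For a locally compact group $G$, the completely positive multipliers of the
Fourier algebra are the continuous positive definite functions
\cite[Proposition~4.2]{dch}, and hence are coefficients of unitary
representations.  Daws \cite[Theorems~5.8 and~5.9]{daws} extended this to quantum
groups, with or without Haar weights.  He showed that the adjoint of any completely
positive left multiplier of $L^1(\hat\G)$ has the form
\[ L(x) = (\iota\otimes\omega_{\alpha,\alpha})\big(U(x\otimes 1)U^*\big)
\qquad (x\in L^\infty(\hat\G)) \]
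for a unitary corepresentation $U$ of $\G$ and a vector $\alpha$.  The purpose of
this note is to prove that theorem more simply.

The proof in \cite{daws} first extends $L$ to a map $\Phi$ on $\mc B(L^2(\G))$,
following Junge, Neufang and Ruan \cite{jnr}.  It writes
$\Phi=\sum_i a_i^*(\cdot)a_i$, shows that $a_i\in L^\infty(\G)$, and defines $U^*$
as an isometry by a formula involving the $\Delta(a_i)$.  Two more arguments are
then required.  That $U^*$ is onto is deduced from the $\sigma$-weak density of
the span of $L^\infty(\hat\G)L^\infty(\G)'$ in $\mc B(L^2(\G))$, and the vector
$\alpha$ is obtained from the representing element of $L$ and the Riesz theorem.
For locally compact quantum groups, Daws and Salmi \cite{ds} construct $U$ in a
second way.  Their route also passes through $\Phi$, and uses the unbounded
involution of $L^1(\G)$, a density theorem for products in its domain, and
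Kustermans's correspondence \cite{kus} between $*$-representations and
corepresentations.  These are the two closest arguments known to us.

We instead take the minimal Stinespring dilation $L=V^*\pi(\cdot)V$ of $L$ itself,
and treat the operator $V$ as a vector.  The idea is visible for a group, where
$L(\lambda_g)=\varphi(g)\lambda_g$.  The operators
$V_g=\pi(\lambda_g)^*V\lambda_g$ satisfy $V_g^*V_h=\varphi(gh^{-1})1$, so their
closed span is a Hilbert space $H$.  By minimality, $\pi$ acts on
$L^2(G)\otimes H$, and there it is the tensor product of $\lambda$ with a
representation on $H$.  We shall see that this works for any quantum group with
multiplicative unitary $W$.  The corepresentation is given by
\[ U_{13} = W_{12}^*\,(\iota\otimes\pi)(W), \]
so it is unitary by construction, and the vector $\alpha$ is $V$.  The extension
$\Phi$, the operators $a_i$, the density theorems, the representing element and
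the antipode are not needed.

Several of the ingredients are old.  Hilbert spaces of operators, and the
representations they carry, go back to Roberts \cite{rob}; see \cite{dpr} for
their use with multiplicative unitaries.  The cancellation in
Lemma~\ref{lem:cancel} is a form of the one in \cite[Proposition~4.3]{jnr} and
\cite[Propositions~3.2 and~3.3]{daws}.  As in \cite{daws}, we combine it with the
theorem of Meyer, Roy and Woronowicz \cite{mrw} that invariants are constant.
Translating an operator by two corepresentations is a standard device in the theory
of equivariant correspondences \cite{dcdr}, where equivariant Stinespring theorems
are also available \cite[Theorem~2.4]{cdk}; we use no results from that theory.
Finally, Daws observes, as a consequence of his proof, that his dilation of $\Phi$
is also minimal for $L$ \cite[Remark~5.6]{daws}.  Our contribution is to start from
that dilation and to factor it directly.

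Section~\ref{sec:qg} sets out the facts about quantum groups that we use, and
Section~\ref{sec:mult} contains the one computation with the multiplier identity.
Section~\ref{sec:corep} recalls the easy passage from corepresentations to
multipliers.  The converse is proved in Section~\ref{sec:cp}.  We do not revisit
the separate results of \cite[Section~6]{daws} on completely bounded multipliers.

Our notation is that of \cite{daws}, whose results we cite by their arXiv
numbering.  Inner products $(\cdot|\cdot)$ are linear on the left,
$\omega_{\xi,\eta}(x)=(x\xi|\eta)$, and $\omega^*(x)=\overline{\omega(x^*)}$.
The flip is $\Sigma$, and $\vnten$ is the von Neumann algebra tensor product.
We use leg numbering and slice maps also for operators between different Hilbert
spaces.

\section{Operator algebraic quantum groups}\label{sec:qg}

Throughout, $\G$ is given by a modular multiplicative unitary $W$ on
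$L^2(\G)\otimes L^2(\G)$, in the sense of \cite{sw1} but with left conventions.
Thus $W_{12}W_{13}W_{23}=W_{23}W_{12}$, and there are injective positive
self-adjoint operators $Q,\hat Q$ on $L^2(\G)$ and a unitary $\tilde W$ on
$L^2(\G)\otimes\overline{L^2(\G)}$ such that $W$ commutes with every
$Q^{ir}\otimes\hat Q^{ir}$, $r\in\mathbb R$, and
\begin{equation}\label{eq:modular}
\big(W(\xi\otimes\alpha)\big|\eta\otimes\beta\big)
= \big(\tilde W(Q^{-1}\xi\otimes\overline\beta)\big|
Q\eta\otimes\overline\alpha\big)
\end{equation}
for $\xi\in D(Q^{-1})$, $\eta\in D(Q)$ and $\alpha,\beta\in L^2(\G)$.  This includes
the manageable case $\hat Q=Q$ of \cite{woro}, and so all locally compact quantum
groups \cite{kv,kvvn}.

We take the following basic facts from \cite{woro,sw1}.  The slices
$(\iota\otimes\omega)(W)$ are norm dense in a non-degenerate C$^*$-algebra
$C_0(\G)$, and the slices $(\omega\otimes\iota)(W)$ in another, $C_0(\hat\G)$.
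Their $\sigma$-weak closures are $L^\infty(\G)$ and $L^\infty(\hat\G)$, and
$W\in M(C_0(\G)\otimes C_0(\hat\G))$.  These von Neumann algebras have
coproducts
\[ \Delta(y)=W^*(1\otimes y)W, \qquad
\hat\Delta(x)=\Sigma W(x\otimes 1)W^*\Sigma, \]
which make their preduals $L^1(\G)$ and $L^1(\hat\G)$ into Banach algebras.  The
pentagon equation becomes
\begin{equation}\label{eq:legs}
(\Delta\otimes\iota)(W)=W_{13}W_{23}, \qquad
(\iota\otimes\hat\Delta)(W)=W_{13}W_{12}.
\end{equation}
By the density of slices, a normal linear map $L$ on $L^\infty(\hat\G)$ is
determined by $(\iota\otimes L)(W)$; we use this for completely positive maps and
their sums.

The next lemma is a case of \cite[Theorem~2.6]{mrw}.  We include a condensed
version of their proof.

\begin{lemma}\label{lem:inv}
If $z\in L^\infty(\hat\G)$ and $\hat\Delta(z)=z\otimes 1$, then $z\in\mathbb C1$.
\end{lemma}
\begin{proof}
The hypothesis says that $W(z\otimes 1)=(1\otimes z)W$.  Put
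$a_n=n\pi^{-1/2}\int e^{-n^2r^2}Q^{ir}zQ^{-ir}\,dr$, and define $b_n$ in the same
way using $\hat Q$.  Then $W(a_n\otimes 1)=(1\otimes b_n)W$.  Also $a_n$ is
analytic for $r\mapsto Q^{ir}(\cdot)Q^{-ir}$, so it preserves $D(Q^{-1})$.  As
$\tilde W$ is injective and $Q$ has dense range, \eqref{eq:modular} gives
\[ Q^{-1}a_n\xi\otimes\overline\beta = Q^{-1}\xi\otimes\overline{b_n^*\beta}
\qquad (\xi\in D(Q^{-1}),\ \beta\in L^2(\G)). \]
Fixing $\xi\neq0$ shows that $b_n$ is a scalar, and $b_n\to z$ $\sigma$-weakly.
\end{proof}

\section{Multipliers of quantum groups}\label{sec:mult}

\begin{definition}
A \emph{completely positive left multiplier} of $L^1(\hat\G)$ is a bounded linear
map $L_*$ on $L^1(\hat\G)$ which satisfies
$L_*(\hat\omega_1\hat\omega_2)=L_*(\hat\omega_1)\hat\omega_2$ and whose adjoint
$L$ is completely positive.
\end{definition}

We work only with $L$, and call it the multiplier as well.  So a completely
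positive left multiplier is a normal completely positive map
$L:L^\infty(\hat\G)\to L^\infty(\hat\G)$ with
\begin{equation}\label{eq:mult}
\hat\Delta L=(L\otimes\iota)\hat\Delta .
\end{equation}
Here is the quantum version of the fact that
$\lambda_g^*L(\lambda_g\lambda_h^*)\lambda_h$ is a scalar.

\begin{lemma}\label{lem:cancel}
Let $L$ be a completely positive left multiplier, let each of $Y,Z$ be either $W$
or $1\otimes1$, and put
\[ T = Y_{13}^*\,(\iota\otimes\iota\otimes L)(Y_{13}Z_{23}^*)\,Z_{23}
\in L^\infty(\G)\vnten L^\infty(\G)\vnten L^\infty(\hat\G). \]
Then $(\omega_1\otimes\omega_2\otimes\iota)(T)\in\mathbb C1$ for all
$\omega_1,\omega_2\in L^1(\G)$.
\end{lemma}
\begin{proof}
We have $(\iota\otimes\hat\Delta)(Y)=Y_{13}Y_{12}$, and likewise for $Z$.  So
\eqref{eq:mult} gives
\[ (\iota\otimes\iota\otimes\hat\Delta)(T)
= Y_{13}^*Y_{14}^*\,(\iota\otimes\iota\otimes L\otimes\iota)
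\big(Y_{14}Y_{13}Z_{23}^*Z_{24}^*\big)\,Z_{24}Z_{23} = T\otimes 1, \]
because $Y_{14}$ and $Z_{24}^*$ do not involve the leg on which $L$ acts, and so
can be taken outside and cancelled.  Now slice and apply Lemma~\ref{lem:inv}.
\end{proof}

\section{Multipliers coming from unitary corepresentations}\label{sec:corep}

This section is standard; compare \cite[Section~4]{daws}.  A \emph{unitary
corepresentation} of $\G$ on $H$ is a unitary $U\in L^\infty(\G)\vnten\mc B(H)$
with $(\Delta\otimes\iota)(U)=U_{13}U_{23}$.  Since
$(\Delta\otimes\iota)(U)=W_{12}^*U_{23}W_{12}$, this condition is the same as
\begin{equation}\label{eq:fell}
U_{23}W_{12}U_{23}^* = W_{12}U_{13},
\end{equation}
which for a group is Fell's absorption principle.

\begin{proposition}\label{prop:easy}
Let $U$ be a unitary corepresentation of $\G$ on $H$, and let $\alpha\in H$.  Then
\[ L_{U,\alpha}(x) = (\iota\otimes\omega_{\alpha,\alpha})
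\big(U(x\otimes 1)U^*\big) \qquad (x\in L^\infty(\hat\G)) \]
defines a completely positive left multiplier with
$\|L_{U,\alpha}\|_{cb}=\|L_{U,\alpha}\|=\|\alpha\|^2$, and
\begin{equation}\label{eq:symbol}
(\iota\otimes L_{U,\alpha})(W)=W(b\otimes 1), \qquad\text{where }
b=(\iota\otimes\omega_{\alpha,\alpha})(U).
\end{equation}
\end{proposition}
\begin{proof}
The map $L=L_{U,\alpha}$ is normal and completely positive, and
$L(1)=\|\alpha\|^21$, which gives the norms.  Slicing \eqref{eq:fell} gives
\eqref{eq:symbol}.  Hence $L$ maps the slices $(\omega\otimes\iota)(W)$, and so all
of $L^\infty(\hat\G)$, into $L^\infty(\hat\G)$.  Finally,
\[ (\iota\otimes\hat\Delta L)(W) = W_{13}W_{12}(b\otimes1\otimes1)
= (\iota\otimes L\otimes\iota)(W_{13}W_{12})
= \big(\iota\otimes(L\otimes\iota)\hat\Delta\big)(W), \]
which proves \eqref{eq:mult}.
\end{proof}

Taking adjoints in \eqref{eq:symbol} shows that, in the terminology of
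\cite{daws}, $L_{U,\alpha}$ is represented by
$(\iota\otimes\omega_{\alpha,\alpha})(U^*)$.

\subsection{The universal quantum group}\label{sec:univ}

The universal dual is needed only to restate the main theorem.  By \cite{kus} and
\cite[Section~5]{sw2}, there are a C$^*$-algebra $C_0^u(\hat\G)$ and a unitary
$\mc W\in M(C_0(\G)\otimes C_0^u(\hat\G))$ such that:
\begin{itemize}
\item the slices $(\omega\otimes\iota)(\mc W)$, $\omega\in L^1(\G)$, form a dense
subspace of $C_0^u(\hat\G)$;
\item $\phi\mapsto(\iota\otimes\phi)(\mc W)$ is a bijection from the
non-degenerate $*$-representations of $C_0^u(\hat\G)$ on $H$ to the unitary
corepresentations of $\G$ on $H$.
\end{itemize}
(Those papers ask that $U$ be a multiplier of the tensor product of $C_0(\G)$ with
the compact operators.  This is automatic, as
$U_{13}=W_{12}^*U_{23}W_{12}U_{23}^*$ by \eqref{eq:fell}.)

Let $\mu\in C_0^u(\hat\G)^*_+$, write $\mu=\omega_{\alpha,\alpha}\circ\phi$ with
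$\phi$ non-degenerate, and put $L_\mu=L_{U,\alpha}$ for
$U=(\iota\otimes\phi)(\mc W)$.  By \eqref{eq:symbol},
\begin{equation}\label{eq:mu}
(\iota\otimes L_\mu)(W) = W\big((\iota\otimes\mu)(\mc W)\otimes 1\big),
\end{equation}
so $L_\mu$ does not depend on the choice of $\phi$ and $\alpha$.

This multiplier is left convolution by $\mu$.  Indeed, let $\hat\pi_u$ be the
representation with $(\iota\otimes\hat\pi_u)(\mc W)=W$, and recall that the
coproduct of $C_0^u(\hat\G)$ satisfies
$(\iota\otimes\hat\Delta_u)(\mc W)=\mc W_{13}\mc W_{12}$.  For
$\hat\omega\in L^1(\hat\G)$, the functionals $\hat\omega L_\mu\hat\pi_u$ and
$(\mu\otimes\hat\omega\hat\pi_u)\hat\Delta_u$ are equal, since applying either to
the second leg of $\mc W$ gives
$(\iota\otimes\hat\omega)(W)\,(\iota\otimes\mu)(\mc W)$.

\section{Completely positive multipliers}\label{sec:cp}

Fix a completely positive left multiplier $L$, and take its minimal Stinespring
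dilation \cite[Chapter~IV, Theorem~3.6]{tak}.  This consists of a normal unital
$*$-representation $\pi$ of $L^\infty(\hat\G)$ on a Hilbert space $K$, and a bounded
operator $V:L^2(\G)\to K$, such that
\[ L(x)=V^*\pi(x)V \qquad (x\in L^\infty(\hat\G)) \]
and the vectors $\pi(x)V\xi$ span a dense subspace of $K$.

Put $X=(\iota\otimes\pi)(W)$, a unitary in $L^\infty(\G)\vnten\mc B(K)$.  For
$t\in\mc B(L^2(\G),K)$ and $\omega\in L^1(\G)$, define the translate
\[ t\cdot\omega = (\omega\otimes\iota)\big(X^*(1\otimes t)W\big)
\in\mc B(L^2(\G),K). \]
Then $\|t\cdot\omega\|\leq\|t\|\|\omega\|$.  By \eqref{eq:legs} we have
$(\Delta\otimes\iota)(X)=X_{13}X_{23}$, and so
\begin{equation}\label{eq:module}
(t\cdot\omega_1)\cdot\omega_2
= (\omega_1\otimes\omega_2\otimes\iota)
\big(X_{23}^*X_{13}^*(1\otimes1\otimes t)W_{13}W_{23}\big)
= t\cdot(\omega_1\omega_2).
\end{equation}
Let $H$ be the operator norm closure of $\mathbb CV+V\cdot L^1(\G)$.  By
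\eqref{eq:module}, $H\cdot L^1(\G)\subseteq H$.

\subsection{Factoring the dilation}

\begin{proposition}\label{prop:factor}
The formula $(t|s)1=s^*t$ makes $H$ a Hilbert space, and
$\xi\otimes t\mapsto t\xi$ extends to a unitary $L^2(\G)\otimes H\to K$.
\end{proposition}
\begin{proof}
The space $H$ is the closed span of the operators
\[ t_{Y,\omega} = (\omega\otimes\iota)
\big((\iota\otimes\pi)(Y^*)(1\otimes V)Y\big)
\qquad (Y\in\{1\otimes1,W\},\ \omega\in L^1(\G)). \]
Since $V^*\pi(\cdot)V=L$, we have
$t_{Y,\omega_1}^*t_{Z,\omega_2}=(\omega_1^*\otimes\omega_2\otimes\iota)(T)$ with
$T$ as in Lemma~\ref{lem:cancel}, and this is a scalar.  Hence
$s^*t\in\mathbb C1$ for all $s,t\in H$.  As $(t|t)=\|t^*t\|=\|t\|^2$, we obtain a
Hilbert space, and as $(t\xi|s\eta)=(\xi|\eta)(t|s)$, the stated map is an isometry.

Suppose that $\kappa\in K$ is orthogonal to its range.  For all
$\xi,\eta,\zeta\in L^2(\G)$,
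\[ 0 = \big((V\cdot\omega_{\eta,\zeta})\xi\big|\kappa\big)
= \big(W(\eta\otimes\xi)\big|(1\otimes V^*)X(\zeta\otimes\kappa)\big). \]
Since $W$ is onto, $(1\otimes V^*)X(\zeta\otimes\kappa)=0$ for every $\zeta$.  Thus
$V^*\pi(x)\kappa=0$ for every slice $x=(\omega\otimes\iota)(W)$, and by normality
for every $x\in L^\infty(\hat\G)$.  Minimality gives $\kappa=0$.
\end{proof}

From now on we identify $K$ with $L^2(\G)\otimes H$, so that each $t\in H$ is the
operator $\xi\mapsto\xi\otimes t$.

\subsection{Recovering the multiplier}

\begin{theorem}\label{thm:main}
Every completely positive left multiplier $L$ of $L^1(\hat\G)$ equals
$L_{U,\alpha}$ for some unitary corepresentation $U$ of $\G$ on a Hilbert space $H$
and some $\alpha\in H$.
\end{theorem}
\begin{proof}
Let $H$ be as above.  For $t\in H$ we have $(1\otimes t)W=W_{12}(1\otimes t)$ as
operators into $L^2(\G)\otimes L^2(\G)\otimes H$.  Therefore
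\[ (\omega\otimes\iota\otimes\iota)(X^*W_{12})(\xi\otimes t)
= (t\cdot\omega)\xi = \xi\otimes(t\cdot\omega)
\qquad (\omega\in L^1(\G),\ \xi\in L^2(\G)). \]
So all these slices lie in $1\otimes\mc B(H)$, and the unitary $X^*W_{12}$ commutes
with $1\otimes\mc B(L^2(\G))\otimes1$.  In other words,
\[ X = W_{12}U_{13} \]
for a unitary $U\in L^\infty(\G)\vnten\mc B(H)$, which satisfies
$(\omega\otimes\iota)(U^*)t=t\cdot\omega$.  Now \eqref{eq:module} says that
$(\Delta\otimes\iota)(U^*)=U_{23}^*U_{13}^*$, so $U$ is a corepresentation.

By \eqref{eq:fell}, $(\iota\otimes\pi)(W)=W_{12}U_{13}=U_{23}W_{12}U_{23}^*$, and
hence $\pi(x)=U(x\otimes1)U^*$ for all $x\in L^\infty(\hat\G)$.  Let $\alpha$ be
$V$, regarded as a vector in $H$.  Then $V\xi=\xi\otimes\alpha$, and so
$L=V^*\pi(\cdot)V=L_{U,\alpha}$.
\end{proof}

\begin{theorem}\label{thm:bij}
The map $\mu\mapsto L_\mu$ is an affine bijection from $C_0^u(\hat\G)^*_+$ onto the
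set of completely positive left multipliers of $L^1(\hat\G)$.  It satisfies
$\|L_\mu\|_{cb}=\|L_\mu\|=\|\mu\|$, and $\mu\leq\nu$ if and only if $L_\nu-L_\mu$
is completely positive.
\end{theorem}
\begin{proof}
The element $(\iota\otimes\mu)(\mc W)$ determines $\mu$, so by \eqref{eq:mu} the
map is injective, additive and positively homogeneous.  It is onto by
Theorem~\ref{thm:main} and the universal property of $\mc W$, and it preserves
norms by Proposition~\ref{prop:easy}.  If $\mu\leq\nu$, then
$L_\nu-L_\mu=L_{\nu-\mu}$ is completely positive.  Conversely, if $L_\nu-L_\mu$ is
completely positive, then it equals $L_\sigma$ for some $\sigma\geq0$, and
injectivity gives $\nu=\mu+\sigma$.
\end{proof}

\begin{remark}
The construction is canonical.  Write $U=(\iota\otimes\phi)(\mc W)$ for the
corepresentation built in Theorem~\ref{thm:main}.  By definition, $H$ is the closed
span of $\alpha$ and the vectors $(\omega\otimes\iota)(U^*)\alpha$.  So $\alpha$ is
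cyclic for $\phi$, and $(H,\phi,\alpha)$ is the GNS triple of the unique $\mu$ with
$L=L_\mu$.
\end{remark}

\begin{remark}
Beyond the basic facts of Section~\ref{sec:qg}, modularity entered the proof of
Theorem~\ref{thm:main} only through Lemma~\ref{lem:inv}.  That lemma is also
necessary for the theorem.  If $\hat\Delta(z)=z\otimes1$, then $x\mapsto z^*xz$ is
a completely positive left multiplier, so the theorem forces $z^*z$ to be a scalar.
The same holds for $z+1$ and $z+i1$, and hence $z$ is a scalar.
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{cdk} J. Crann, J. De Ro, J. Krajczok, Actions of quantum groups on dual
operator spaces and their crossed products, arXiv:2609.02822.

\bibitem{daws} M. Daws, Completely positive multipliers of quantum groups,
\emph{Internat. J. Math.} 23 (2012), 1250132; arXiv:1107.5244.

\bibitem{ds} M. Daws, P. Salmi, Completely positive definite functions and
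Bochner's theorem for locally compact quantum groups, \emph{J. Funct. Anal.} 264
(2013), 1525--1546; arXiv:1210.5231.

\bibitem{dch} J. De Canni\`ere, U. Haagerup, Multipliers of the Fourier algebras of
some simple Lie groups and their discrete subgroups, \emph{Amer. J. Math.} 107
(1985), 455--500.

\bibitem{dcdr} K. De Commer, J. De Ro, Approximation properties for dynamical
W$^*$-correspondences, arXiv:2308.05024.

\bibitem{dpr} S. Doplicher, C. Pinzari, J. E. Roberts, An algebraic duality theory
for multiplicative unitaries, arXiv:math/0001096.

\bibitem{jnr} M. Junge, M. Neufang, Z.-J. Ruan, A representation theorem for
locally compact quantum groups, \emph{Internat. J. Math.} 20 (2009), 377--400.

\bibitem{kus} J. Kustermans, Locally compact quantum groups in the universal
setting, \emph{Internat. J. Math.} 12 (2001), 289--338.

\bibitem{kv} J. Kustermans, S. Vaes, Locally compact quantum groups,
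\emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 33 (2000), 837--934.

\bibitem{kvvn} J. Kustermans, S. Vaes, Locally compact quantum groups in the
von Neumann algebraic setting, \emph{Math. Scand.} 92 (2003), 68--92.

\bibitem{mrw} R. Meyer, S. Roy, S. L. Woronowicz, Homomorphisms of quantum groups,
\emph{M\"unster J. Math.} 5 (2012), 1--24; arXiv:1011.4284.

\bibitem{rob} J. E. Roberts, Cross products of von Neumann algebras by group duals,
\emph{Symposia Mathematica} XX, Academic Press, 1976, 335--363.

\bibitem{sw1} P. M. So{\l}tan, S. L. Woronowicz, A remark on manageable
multiplicative unitaries, \emph{Lett. Math. Phys.} 57 (2001), 239--252.

\bibitem{sw2} P. M. So{\l}tan, S. L. Woronowicz, From multiplicative unitaries to
quantum groups II, \emph{J. Funct. Anal.} 252 (2007), 42--67.

\bibitem{tak} M. Takesaki, \emph{Theory of operator algebras I}, Springer, 1979.

\bibitem{woro} S. L. Woronowicz, From multiplicative unitaries to quantum groups,
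\emph{Internat. J. Math.} 7 (1996), 127--149.

\end{thebibliography}

\end{document}
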